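\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\hC}{\widehat{\mathbb{C}}}
\newcommand{\hR}{\widehat{\mathbb{R}}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

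\title{Phase retrieval of entire functions on algebraic curves and sharp thresholds for Gabor phase retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We determine all pairs of entire functions, of arbitrary growth, whose magnitudes agree on a given union of real algebraic arcs. This extends Wellershoff's characterisation for functions of finite order on two lines. Either the magnitudes determine every entire function up to global phase, or all ambiguities are generated by one function from an explicit list. We also decide which of these sets allow for Gabor phase retrieval, including all endpoint cases. For example, every arc of a generic curve of degree at least three does phase retrieval, the curve $x^d+y^d=1$ does so precisely when $d \notin \{1,2,4\}$, and the boundary of a rectangle does Gabor phase retrieval precisely when the rectangle has area at most $1/2$.
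\end{abstract}

\section{Introduction}

Suppose that an entire function $f$ is known only through the values
\[
    \abs{f(z)}, \qquad z \in \Omega \subseteq \bbC.
\]
We write $f \sim g$ if $f = \rme^{\rmi \alpha} g$ for some $\alpha \in \bbR$, and we say that $\Omega$ \emph{does phase retrieval} if any two entire functions with $\abs{f} = \abs{g}$ on $\Omega$ satisfy $f \sim g$. Similarly, $\Omega \subseteq \bbC \cong \bbR^2$ \emph{does Gabor phase retrieval} if the magnitude on $\Omega$ of
\[
    \calG f(x,\omega) := 2^{1/4} \int_\bbR f(t) \rme^{-\pi (t-x)^2} \rme^{-2\pi\rmi t\omega} \dd t
\]
determines every $f \in L^2(\bbR)$ up to $\sim$.

Wellershoff \cite{wellershoff} described all pairs of entire functions of finite order whose magnitudes agree on two lines. Our main result removes the growth assumption and replaces the two lines by \emph{any union of algebraic arcs}. Here, an \emph{algebraic arc} is the image of an open interval under a non-constant real analytic map, contained in the zero set of a non-zero polynomial in $\Re z$ and $\Im z$.

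The answer involves reflection groups. Let $\phi(t) = t^n$, with $n \in \bbN$, or $\phi(t) = \cos t$. Let $L$ be a non-empty family of lines, all of them horizontal or vertical if $\phi = \cos$. We call $(\phi,L)$ a \emph{model}. Its \emph{group} $W$ is generated by the reflections in the lines of $L$ together with the rotations and translations which leave $\phi$ invariant, and $W^+$ denotes the orientation preserving subgroup. If $W$ is crystallographic (discrete with compact quotient), then there is an elliptic function $\psi_W$ which is real on $L$ and whose fibres are the orbits of $W^+$ (cf.~Lemma~\ref{lem:models}). Throughout, the value $\infty$ counts as real, and $A^*(s) := \overline{A(\overline s)}$.

Consider the following non-constant maps $\Phi : \bbC \to S$, where $P$ is a non-constant polynomial, $W$ is crystallographic, $\hC := \bbC \cup \{\infty\}$ and $\bbC^\times := \bbC \setminus \{0\}$.
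\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c p{8.6cm} c}
    type & $\Phi$ & $S$ \\ \hline
    (i) & a rational function & $\hC$ \\
    (ii) & $P$ & $\bbC$ \\
    (iii) & $\rme^P$ & $\bbC^\times$ \\
    (iv) & $\cosh \sqrt P$ or $\rmi \cosh \sqrt P$ & $\bbC$ \\
    (v) & $\psi_W(P^{1/n})$, for a model with $\phi(t) = t^n$, $n \in \{1,2,3,4,6\}$ & $\hC$ \\
    (vi) & $\psi_W(\arccos P)$, for a model with $\phi = \cos$ & $\hC$ \\
    (vii) & a locally uniform limit of $Q_k \circ \dots \circ Q_1 \circ P$ as $k \to \infty$, where $Q_1,Q_2,\dots \in \bbR[z]$ & $\bbC$
\end{tabular}
\end{center}
None of these depends on the branch chosen for the root or the inverse cosine.

\begin{theorem}\label{thm:main}
    A non-empty union $\Omega$ of algebraic arcs fails to do phase retrieval if and only if some $\Phi$ from the list is real on $\Omega$. In that case, $\Phi$ can be chosen such that two non-zero entire functions satisfy $\abs{f} = \abs{g}$ on $\Omega$ if and only if
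    \begin{equation}\label{eq:factorisation}
        f = E \cdot (A \circ \Phi), \qquad g = E \cdot (A^* \circ \Phi).
    \end{equation}
    Here, $E$ is entire, and $A$ is a polynomial if $S = \hC$ and holomorphic on $S$ otherwise. Type (vii) is not needed for finite unions.
\end{theorem}

For two lines, $\Phi$ is a power or an exponential in suitable coordinates (Corollary~\ref{cor:lines}). Parabolas lead to type (iv), and ellipses other than circles lead to type (vi). Ambiguities are exceptional in higher degree: a single, arbitrarily short arc of a generic curve of degree at least three does phase retrieval (Corollary~\ref{cor:single}).

A set which does phase retrieval also does Gabor phase retrieval. Our second theorem settles the remaining unions of algebraic arcs. It refers to the Fock space $\calF^2$ of entire functions $F$ with $\int \abs{F(z)}^2 \rme^{-\pi \abs{z}^2} \dd x \dd y < \infty$.

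\begin{theorem}\label{thm:gabor}
    Let $\Omega$ and $\Phi$ be as in the second assertion of Theorem~\ref{thm:main}. Then, $\Omega$ fails to do Gabor phase retrieval if and only if $\Phi$ is a quotient of two functions in $\calF^2$. This always happens for types (i), (ii) and (vi). For types (iii), (iv) and (v), it happens if and only if $\kappa < 1$, where $\kappa \in [0,\infty]$ is the limit as $z \to \infty$ of
    \[
        \frac{\abs{P(z)}}{\pi \abs{z}^2}, \qquad \frac{2\abs{P(z)}^{1/2}}{\pi \abs{z}^2}, \qquad \frac{\abs{P(z)}^{2/n}}{\operatorname{area}(\bbC/W^+) \abs{z}^2},
    \]
    respectively.
\end{theorem}

\section{Notation, preliminaries and earlier work}

\subsection{Notation}

Meromorphic functions are defined on $\bbC$ unless stated otherwise, and are called \emph{transcendental} if they are not rational. The letter $\Omega$ always denotes a non-empty union of algebraic arcs. We write $\calM(\Omega)$ for the field of meromorphic functions which are real on $\Omega$, that is, which map $\Omega$ into $\hR := \bbR \cup \{\infty\}$. A family of lines and its union are denoted by the same letter.

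We let $J$ be the group, under composition, of holomorphic germs at infinity of the form $\gamma(u) = \lambda u + O(1)$ with $\lambda \neq 0$. The number $\lambda$ is the \emph{multiplier} of $\gamma$. For a meromorphic function $F$, we put $J_F := \{ \gamma \in J \mid F \circ \gamma = F \}$.

\subsection{Preliminaries}

Let $f,g$ be non-zero entire functions with $f \neq -g$. Then, $\abs{f} = \abs{g}$ on $\Omega$ if and only if
\begin{equation}\label{eq:cayley}
    h := \rmi \, \frac{f-g}{f+g} \in \calM(\Omega),
\end{equation}
and $f \sim g$ if and only if $h$ is a real constant. Every $h \in \calM(\Omega)$ arises in this way: write $h = h_1/h_0$ with $h_0,h_1$ entire and take $f = h_0 - \rmi h_1$, $g = h_0 + \rmi h_1$. Hence, $\Omega$ does phase retrieval if and only if $\calM(\Omega) = \bbR$.

Let $S \in \{\bbC,\bbC^\times,\hC\}$. We call a non-constant holomorphic map $\Phi : \bbC \to S$ a \emph{generator} of $\Omega$ if $\Phi \in \calM(\Omega)$ and every $h \in \calM(\Omega)$ has the form $M \circ \Phi$ with $M$ meromorphic on $S$. Note that $M = M^*$ whenever $\Phi$ and $M \circ \Phi$ are real on a common arc. We will often use that a meromorphic function which is constant on the fibres of a non-constant holomorphic map factors through that map, the outer factor being meromorphic on the range.

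\begin{lemma}\label{lem:factorisation}
    A non-constant $\Phi \in \calM(\Omega)$ with values in $S$ is a generator of $\Omega$ if and only if \eqref{eq:factorisation} describes exactly the pairs of non-zero entire functions with $\abs{f} = \abs{g}$ on $\Omega$.
\end{lemma}

\begin{proof}
    Since $\abs{A} = \abs{A^*}$ on the real axis, \eqref{eq:factorisation} implies $\abs{f} = \abs{g}$ on $\Omega$. If all pairs are of this form, then $\Phi$ is a generator by \eqref{eq:cayley}.

    Conversely, let $\Phi$ be a generator and $\abs{f} = \abs{g}$ on $\Omega$. If $f = -g$, take $A = \rmi$. Otherwise, $h = M \circ \Phi$ with $M = M^*$. Write $M = M_1/M_0$, where the $M_j = M_j^*$ have no common zeroes and are polynomials if $M$ is rational, and holomorphic on $S$ otherwise. This is possible by the Weierstrass theorem because the poles of $M$ are symmetric about $\bbR$. With $A := M_0 - \rmi M_1$, equation~\eqref{eq:cayley} gives $f/(A \circ \Phi) = g/(A^* \circ \Phi) =: E$. As $A$ and $A^*$ have no common zeroes, $E$ is entire.
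\end{proof}

Next, let $\alpha$ be an algebraic arc. The polynomials $p \in \bbC[z,w]$ with $p(z,\overline z) = 0$ on $\alpha$ form a non-zero ideal, which is prime because $\alpha$ is analytic. Its zero set is infinite, so that it is generated by an irreducible polynomial $p_\alpha$, which involves both variables. If $\Omega$ is a finite union of arcs, we let $p$ be the product of the distinct $p_\alpha$ and $C \subset \bbC^2$ its zero set. The ideals are invariant under conjugating the coefficients and swapping the variables, whence
\begin{equation}\label{eq:symmetry}
    \overline{p(\overline w,\overline z)} = \mathrm{const} \cdot p(z,w).
\end{equation}
Moreover, every $h \in \calM(\Omega)$ satisfies
\begin{equation}\label{eq:reflection}
    h(z) = h^*(w), \qquad (z,w) \in C.
\end{equation}
Indeed, this holds at the points $(z,\overline z)$ with $z \in \alpha$, and the identity theorem applies on the normalisation of $\{p_\alpha = 0\}$, which is connected.

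Finally, we need a theorem of Trofimov \cite{trofimov}; the form below is contained in \cite[Theorem~2.1]{tessera}. A graph has \emph{polynomial growth} if the number of vertices in a ball is bounded by a polynomial in the radius.

\begin{theorem}[Trofimov]\label{thm:trofimov}
    Let a group $G$ act vertex-transitively by automorphisms on a connected, locally finite graph of polynomial growth. Then, there is a $G$-invariant partition of the vertices into finite blocks such that the stabiliser of any block induces a finite group of permutations of the set of blocks.
\end{theorem}

\subsection{Background and earlier work}

For functions of finite order, the ambiguities on one line are described in \cite{mcdonald} and those on two lines in \cite{wellershoff}. Uniqueness for two lines meeting at an irrational angle is due to Jaming \cite{jaming}, with a local version in \cite{perez}. Liehr \cite{liehr} determined the families of parallel lines which do phase retrieval or Gabor phase retrieval, and Chalendar and Partington \cite{chalendar} analysed pairs of circles. Discrete sets are a different matter, which we do not address; see \cite{dedios} for recent progress.

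Two earlier results on general algebraic curves are closest to ours. Ng and Yao \cite{ngyao} showed that a meromorphic function mapping an algebraic arc into an algebraic curve is rational if some branch of the Schwarz function of the arc has a finite limit at infinity. A case of this is the first step of Lemma~\ref{lem:branches}. Lysenko \cite{lysenko}, extending work of Flatto, studied a functional equation which covers \eqref{eq:reflection} when $C$ has only one branch at infinity, and the crystallographic restriction on $n$ already appears in his answer. His description of the groups $J_F$ is one of our main tools, and we reprove it in Appendix~\ref{app:germs}.

The new step is the passage from this local information to the global shape of a curve with any number of components and branches. We attach a vertex-transitive graph to $C$, following the construction of the generic graph of a correspondence in \cite{krishnamoorthy}, show that it has polynomial growth, and apply Theorem~\ref{thm:trofimov}. The field-theoretic treatment of the case of a finite graph is known (cf.~e.g.~\cite{buchacher}). The examples themselves are classical: the functions $\psi_W$ include Schwarz's conformal maps of rectangles and triangles. Related correspondences with polynomial orbit growth are recorded in \cite{piene}, where no classification is attempted.

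\section{Characterisation of entire functions with common magnitudes on algebraic curves}

We first treat models. We then show that a finite union of arcs either has only rational ambiguities or is pulled back from a model by a polynomial. Infinite unions are handled by a limiting argument.

\subsection{Lines and their images}

\begin{lemma}\label{lem:models}
    Let $(\phi,L)$ be a model with group $W$.
    \begin{enumerate}
        \item If $H$ is meromorphic and $H \circ \phi$ is real on $L$, then $H \circ \phi$ is $W^+$-invariant. If $H$ is also non-constant, then $W$ is discrete.
        \item If $W$ is discrete, then there is a surjective holomorphic map $\Psi : \bbC \to S$ such that $\Psi \circ \phi$ is real on $L$ and has the orbits of $W^+$ as its fibres. For every non-constant polynomial $P$, the map $\Psi \circ P$ is of one of the types (ii)--(vi).
    \end{enumerate}
\end{lemma}

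\begin{proof}
    By the reflection principle, $H \circ \phi \circ \rho = \overline{H \circ \phi}$ for the reflection $\rho$ in any line of $L$. This gives the invariance. A non-constant meromorphic function is injective on some disc, so that it is not invariant under non-trivial isometries arbitrarily close to the identity. The first item follows.

    Now, let $W$ be discrete with translation subgroup $\Lambda$. All reflections in $W$ induce the same antiholomorphic involution $\iota$ of the Riemann surface $\bbC/W^+$, and $\iota$ fixes the image of $L$ pointwise. The quotient map factors through $\phi$. It therefore suffices to identify $\bbC/W^+$ with $S$ in such a way that $\iota$ becomes complex conjugation.

    If $\Lambda = 0$, the quotient map is $(t-b)^m$. If $\phi = \cos$ and $\Lambda$ has rank one, it is $\cos mt$. Both are polynomials in $\phi$, and $\iota$ is the reflection in a line, which an affine map sends to $\bbR$. This gives type (ii).

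    If $W^+ = \Lambda \neq 0$, then $\phi(t) = t$ and the mirrors of $W$ are parallel. They form a set $\{ \Im (at+b) \in \pi \bbZ \}$, and $\Psi(t) = \rme^{at+b}$ gives type (iii).

    Suppose that $W^+ \neq \Lambda$, that $\phi(t) = t^n$ and that $\Lambda$ has rank one. Then, all rotations in $W^+$ have order at most two. Thus, $n \leq 2$ and the quotient map is $\cosh(at+b)$, where we may take $b = 0$ if $n = 2$. Since $\iota$ permutes the critical values $\pm 1$, we have $\iota(s) = \pm \overline s$. As $(at+b)^2$ is a polynomial in $\phi$, we obtain type (iv).

    In the remaining case, $W^+ \neq \Lambda$ and $\Lambda$ has rank two. The map $\bbC/\Lambda \to \bbC/W^+$ is then ramified, so that $\bbC/W^+$ is a sphere by the Riemann--Hurwitz formula. Having fixed points, $\iota$ is complex conjugation in a suitable coordinate. This defines $\psi_W$ up to a real M\"obius transformation and gives type (v) or (vi). The restriction on $n$ holds because the rotations preserve $\Lambda$.
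\end{proof}

Taking $\phi(t) = t$, we find that any family of lines either does phase retrieval or has the generator $\Psi$. In particular, Lemma~\ref{lem:factorisation} yields the two-line theorems of \cite{wellershoff} without a growth assumption.

\begin{corollary}\label{cor:lines}
    Let $f,g$ be non-zero entire functions, let $y_0 > 0$, and let $k,m \in \bbN$ be coprime. Then, $\abs{f} = \abs{g}$ on $\bbR \cup (\bbR + \rmi y_0)$ if and only if \eqref{eq:factorisation} holds with $\Phi(z) = \rme^{\pi z/y_0}$ and $A$ holomorphic on $\bbC^\times$. Likewise, $\abs{f} = \abs{g}$ on $\bbR \cup \rme^{\pi\rmi k/m}\bbR$ if and only if \eqref{eq:factorisation} holds with $\Phi(z) = z^m$ and $A$ entire.
\end{corollary}

\subsection{Finitely many arcs}

The following lemma holds for finite and infinite unions alike.

\begin{lemma}\label{lem:rational}
    If $\calM(\Omega) \neq \bbR$ consists of rational functions, then $\Omega$ has a generator of type (i).
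\end{lemma}

\begin{proof}
    By L\"uroth's theorem, the field $\calM(\Omega) \oplus \rmi \calM(\Omega)$ equals $\bbC(R)$ for some $R = h_0 + \rmi h_1$ with $h_j \in \calM(\Omega)$. The conjugate element $h_0 - \rmi h_1$ generates the same field and thus equals $\mu \circ R$ for a M\"obius transformation $\mu$. Hence, $R(\Omega)$ lies in the fixed set of $s \mapsto \overline{\mu(s)}$. Being infinite, this set is a circle on the sphere. Composing $R$ with a M\"obius transformation which sends it to $\hR$ produces a generator.
\end{proof}

For the rest of this subsection, \emph{$\Omega$ is a finite union of arcs and $\calM(\Omega)$ contains a transcendental function $h_0$}. This severely restricts the curve $C$ near infinity.

\begin{lemma}\label{lem:branches}
    The leading coefficients of $p$ with respect to $w$ and with respect to $z$ are constant. There exist $N \in \bbN$ and $\beta_1,\dots,\beta_d \in J$ such that
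    \begin{align*}
        p(u^N,w) &= \mathrm{const} \cdot \prod_{j=1}^d \big(w - \beta_j(u)^N\big), \\
        p(z,u^N) &= \mathrm{const} \cdot \prod_{j=1}^d \big(z - \beta_j^*(u)^N\big).
    \end{align*}
\end{lemma}

\begin{proof}
    By \eqref{eq:symmetry}, it suffices to regard $p$ as a polynomial in $w$. There is no branch of $C$ on which one coordinate tends to infinity while the other has a finite limit. Otherwise, \eqref{eq:reflection} would show that $h_0$ or $h_0^*$ has a limit in $\hC$ at infinity, and $h_0$ would be rational. Hence, the roots of $p(z,\cdot)$ are locally bounded in $z$. Since $p$ has no factor depending on $z$ alone, its leading coefficient is constant. Moreover, each root has a convergent Puiseux expansion $w = c z^s (1+o(1))$ at infinity with $c \neq 0$ and $s > 0$.

    We claim that $s = 1$ for all roots. If not, we may assume that $s > 1$, because \eqref{eq:symmetry} exchanges $s$ and $1/s$. Substituting $z = \rme^\zeta$, we can write $w = \rme^{\eta(\zeta)}$, where $\eta$ is holomorphic in a right half-plane and $\eta(\zeta) = s\zeta + \log c + o(1)$ uniformly as $\Re \zeta \to \infty$. By \eqref{eq:reflection}, the function $F := h_0 \circ \exp$ satisfies $F = F^* \circ \eta$. It is therefore invariant under $a := \eta^* \circ \eta$.

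    We have $a(\zeta) = s^2 \zeta + O(1)$ and $a'(\zeta) \to s^2$. Thus, there is a right half-plane $\Pi$ with $a(\Pi) \subset \Pi$ and $\Re a' \geq s$ on $\Pi$. There, $\abs{a(\zeta) - a(\zeta')} \geq s \abs{\zeta - \zeta'}$, so that the image of a disc of radius $r$ contains a disc of radius $sr$. Choose a disc $D \subset \Pi$ on which $F$ is injective. By invariance, $F$ is injective on the image of $D$ under every iterate of $a$, and hence on arbitrarily large discs. This contradicts the periodicity of $F$.

    For a suitable $N$ and $z = u^N$, each root is now a convergent Laurent series $c u^N (1 + O(1/u))$. It is thus the $N$-th power of an element of $J$.
\end{proof}

Let $K$ be the algebraic closure of $\bbC(z)$ inside the field of Puiseux series at infinity, let $u = z^{1/N}$, and let $\calA$ be the integral closure of $\bbC[z]$ in $K$. We define a bipartite graph on $K \times \{+,-\}$ by joining $(y,+)$ and $(w,-)$ whenever $p(y,w) = 0$. Let $X$ be the connected component of $o := (z,+)$. Because the leading coefficients of $p$ are constant, $X$ is locally finite and all its vertices lie in $(\calA \setminus \bbC) \times \{+,-\}$.

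We let a $\bbC$-linear field automorphism $\sigma$ of $K$ act by $(y,\pm) \mapsto (\sigma y,\pm)$, and an antilinear one by $(y,\pm) \mapsto (\sigma y,\mp)$. Both preserve adjacency, the latter by \eqref{eq:symmetry}. Let $G$ be the group of all linear and antilinear automorphisms of $K$ which preserve $X$. Since $\sigma^{\pm 1} z \in \calA$, we have $\sigma \calA = \calA$ for $\sigma \in G$.

\begin{lemma}\label{lem:graph}
    The group $G$ acts vertex-transitively on $X$, and $X$ has polynomial growth.
\end{lemma}

\begin{proof}
    If $y \in K \setminus \bbC$, then $K$ is an algebraic closure of $\bbC(y)$. Both the linear and the antilinear isomorphism $\bbC(z) \to \bbC(y)$ with $z \mapsto y$ therefore extend to automorphisms of $K$. Thus, $o$ can be sent to any vertex of $X$, and an automorphism doing so preserves the component $X$.

    Let $\gamma \in J$. By Lemma~\ref{lem:branches}, the neighbours of a vertex $(\gamma(u)^N,+)$ are the $(\beta_j(\gamma(u))^N,-)$, and those of $(\gamma(u)^N,-)$ are the $(\beta_j^*(\gamma(u))^N,+)$. A vertex at distance $2k$ from $o$ thus has the form $(\gamma(u)^N,+)$, where $\gamma$ is a product of $k$ of the germs $\beta_i^* \circ \beta_j$. By \eqref{eq:reflection}, these germs belong to $J_F$ for $F(u) = h_0(u^N)$. According to Proposition~\ref{prop:germs}, $J_F$ has an abelian subgroup of finite index. Its finitely generated subgroups therefore have polynomial growth, and so does $X$.
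\end{proof}

We can now reduce $\Omega$ to a model.

\begin{proposition}\label{prop:reduction}
    There exist a non-constant polynomial $P$ and a model $(\phi,L)$ such that $P(\Omega) \subseteq \phi(L)$ and every $h \in \calM(\Omega)$ has the form $H \circ P$, where $H$ is meromorphic and $H \circ \phi$ is real on $L$.
\end{proposition}

\begin{proof}
    \emph{Step 1: the polynomial.} If $X$ is finite, we partition it into two blocks according to the sign. If $X$ is infinite, we take the partition from Theorem~\ref{thm:trofimov} and split each block according to the sign. In both cases, we obtain a $G$-invariant partition into finite blocks. Let $B$ be the block of $o$, which we regard as a subset of $\calA$. Its stabiliser $G_B$ consists of linear automorphisms. These preserve signs, so that $G_B$ still induces a finite group of permutations of the blocks.

    Since $G_B$ contains $\operatorname{Gal}(K/\bbC(z))$, its fixed field lies in $\bbC(z)$. The fixed field contains the coefficients of
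    \[
        \Theta(T) := \prod_{y \in B} (T-y).
    \]
    These belong to $\calA \cap \bbC(z) = \bbC[z]$, and they are not all constant because $\Theta(z) = 0$. By L\"uroth's theorem, the fixed field is $\bbC(P)$ for a non-constant rational function $P$. Some composition $r \circ P$, with $r$ rational, is a non-constant polynomial. Thus, $r$ has a single pole on the sphere, whose only preimage under $P$ is $\infty$. After a M\"obius transformation, $P$ is a polynomial.

    \emph{Step 2: a curve on which $G$ acts.} Let $K_0 \subseteq K$ be the field generated over $\bbC$ by the elements $\sigma P$, $\sigma \in G$. It is $G$-invariant. If $\tau \in G_B$ fixes every block, then $\sigma^{-1} \tau \sigma \in G_B$ and hence $\tau \sigma P = \sigma P$ for all $\sigma \in G$. Therefore, $G_B$ acts on $K_0$ through a finite group $\Delta$ with fixed field $\bbC(P)$. By Artin's theorem, $K_0/\bbC(P)$ is a finite Galois extension with group $\Delta$.

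    The ring $\calA_0 := \calA \cap K_0$ is the integral closure of $\bbC[P]$ in $K_0$. It is thus the coordinate ring of a smooth connected affine curve $Y$. The element $P \in \calA_0$ defines a map $\varphi : Y \to \bbC$, which is the quotient map for $\Delta$. By a \emph{character}, we mean a homomorphism of $\bbC$-algebras $\chi : \calA \to \bbC$. By the lying-over theorem, $\chi(z)$ can be any complex number, and the points of $Y$ are the restrictions of characters to $\calA_0$. In this notation, $\varphi(\chi) = P(\chi(z))$.

    For $\sigma \in G$, put $\chi^\sigma := \chi \circ \sigma$ if $\sigma$ is linear and $\chi^\sigma := \overline{\chi \circ \sigma}$ otherwise. Since $\sigma \calA_0 = \calA_0$, the map $\chi \mapsto \chi^\sigma$ induces a holomorphic or antiholomorphic automorphism $\sigma_Y$ of $Y$, respectively. Let $Z \subset Y$ be the set of points which are fixed by at least one antiholomorphic $\sigma_Y$.

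    \emph{Step 3: the functions.} Let $h \in \calM(\Omega)$ and let $\chi$ be a character. If $(y,+)$ and $(w,-)$ are adjacent in $X$, then $(\chi(y),\chi(w)) \in C$. Applying \eqref{eq:reflection} along paths from $o$, we obtain
    \begin{equation}\label{eq:paths}
        h(\chi(y)) = h(\chi(z)) = h^*(\chi(w)), \qquad (y,+), (w,-) \in X.
    \end{equation}
    Up to a constant factor, $P(T) - P(z)$ is the minimal polynomial of $z$ over $\bbC(P)$, so that it divides $\Theta(T)$. Hence, every solution $b$ of $P(b) = P(\chi(z))$ equals $\chi(y)$ for some $y \in B$. By \eqref{eq:paths}, $h$ is constant on the fibres of $P$, and $h = H \circ P$. Since $H(\varphi(\chi)) = h(\chi(z))$, equation~\eqref{eq:paths} also gives
    \begin{equation}\label{eq:equivariance}
        H \circ \varphi \circ \sigma_Y = \overline{H \circ \varphi}, \qquad \sigma \in G \text{ antilinear}.
    \end{equation}
    In particular, $H \circ \varphi$ is real on $Z$.

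    \emph{Step 4: the inclusion $P(\Omega) \subseteq \varphi(Z)$.} Let $a \in \Omega$ and choose $\chi$ with $\chi(z) = a$. The polynomial $p(z,T)$ splits over $\calA$, and $p(a,\overline a) = 0$. Hence, $o$ has a neighbour $(w,-)$ with $\chi(w) = \overline a$. Take an antilinear $\sigma \in G$ with $\sigma z = w$. Then, $\chi^\sigma(z) = a$, so that $\chi$ and $\chi^\sigma$ define points of the same fibre of $\varphi$. As $\Delta$ is transitive on that fibre, the composition of $\sigma_Y$ with an element of $\Delta$ fixes the point defined by $\chi$. This point lies in $Z$ and is mapped to $P(a)$.

    \emph{Step 5: identification of $Y$.} If $X$ is finite, then $G_B$ fixes both blocks, $\Delta$ is trivial and $Y \cong \bbC$. If $X$ is infinite, then it has infinitely many vertices $(y,+)$. Thus, $\sigma P = P(\sigma z)$ runs through infinitely many elements of $\calA_0$ for linear $\sigma \in G$, and $Y$ has infinitely many automorphisms. A punctured compact Riemann surface of negative Euler characteristic has only finitely many. Therefore, $Y \cong \bbC$ or $Y \cong \bbC^\times$. We remain free to compose $P$, and with it $\varphi$, with an affine map.

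    If $Y = \bbC$, then $\Delta$ is a cyclic group of rotations and we can arrange that $\varphi(t) = t^n$. An antiholomorphic $\sigma_Y$ fixing $b$ has the form $t \mapsto b + c \,\overline{(t-b)}$. By \eqref{eq:equivariance} for $h_0$, its square $t \mapsto b + \abs{c}^2 (t-b)$ preserves a non-constant meromorphic function, which forces $\abs{c} = 1$. Thus, $Z$ is the union of a family $L$ of lines, and we take $\phi = \varphi$.

    If $Y = \bbC^\times$, its automorphisms are the maps $s \mapsto c s^{\pm 1}$. Since $Y/\Delta \cong \bbC$, the group $\Delta$ contains an inversion, and we can arrange that $\varphi(s) = (s^m + s^{-m})/2$. The fixed set of $s \mapsto c \overline s^{\pm 1}$ is empty, a line through the origin, or a circle about the origin. The preimage of $Z$ under $t \mapsto \rme^{\rmi t/m}$ is therefore the union of a family $L$ of vertical and horizontal lines, and $\varphi(\rme^{\rmi t/m}) = \cos t$.
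\end{proof}

\begin{corollary}\label{cor:finite}
    If $\Omega$ is a finite union of arcs and $\calM(\Omega)$ contains a transcendental function, then $\Omega$ has a generator of one of the types (ii)--(vi).
\end{corollary}

\begin{proof}
    Apply Lemma~\ref{lem:models} to the model in Proposition~\ref{prop:reduction}. Its group is discrete, and each $H$ factors through $\Psi$. Moreover, $\Psi \circ P$ is real on $\Omega$ because $P(\Omega) \subseteq \phi(L)$.
\end{proof}

\subsection{Infinitely many arcs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    If a function from the list is real on $\Omega$, then $\calM(\Omega) \neq \bbR$ and $\Omega$ does not do phase retrieval. By Lemma~\ref{lem:factorisation}, it remains to find a generator in the list when $\calM(\Omega) \neq \bbR$. By Lemma~\ref{lem:rational}, we may assume that $\calM(\Omega)$ contains a transcendental function $h_0$. Corollary~\ref{cor:finite} then settles finite unions.

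    In general, we choose finite subunions $\Omega_1 \subseteq \Omega_2 \subseteq \cdots$ whose union is dense in $\Omega$. By continuity, $\calM(\Omega)$ is the intersection of the decreasing fields $\calM(\Omega_k)$. Each $\Omega_k$ has a generator $\Phi_k$ of one of the types (ii)--(vi), and we pass to a subsequence on which the type is constant. Let $P_k$ be the polynomial appearing in $\Phi_k$. If the fields $\calM(\Omega_k)$ are eventually equal, we are done.

    \emph{Types (v) and (vi).} Here, $\calM(\Omega_1) = \bbR(\Phi_1)$ is a finite extension of $\bbR(h_0)$. The intermediate fields $\calM(\Omega_k)$ are thus eventually equal.

    \emph{Types (iii) and (iv).} Put $n = 1$ and $n = 2$, respectively. Let $J_k \subset J$ be the group of germs preserving $\Phi_k(u^2)$. These groups increase and lie in $J_F$, where $F(u) = h_0(u^2)$. Write $P_k(u^2) = b_k(u)^{m_k}$ with $b_k \in J$ and $m_k = 2 \deg P_k$, and put $t_k(u) := b_k(u)^{m_k/n}$. Then, $J_k$ contains the germs $b_k^{-1} \circ (\epsilon b_k)$ with $\epsilon^{m_k} = 1$, which act transitively on the fibres of $P_k(u^2)$ near infinity. It also contains the germ $\tau_k$ of multiplier one defined by $t_k \circ \tau_k = t_k + 2\pi\rmi$. By Proposition~\ref{prop:germs}, $J_F$ contains $\bbZ$ or $\bbZ^2$ with finite index. Its increasing chains of subgroups therefore terminate: there is a $k$ such that $J_l = J_k$ for all $l \geq k$.

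    Let $h \in \calM(\Omega_k)$ and $l \geq k$. Then, $h(u^2)$ is $J_l$-invariant. Hence, $h = H \circ P_l$ near infinity, and thus everywhere, where $H$ is the meromorphic function obtained by averaging $h$ over the fibres of $P_l$. Invariance under $\tau_l$ shows that $H(t^n)$ has period $2\pi\rmi$. Consequently, $h = M \circ \Phi_l$. Since $h$ and $\Phi_l$ are real on $\Omega_k$, we have $M = M^*$ and $h \in \calM(\Omega_l)$. The fields are again eventually equal.

    \emph{Type (ii).} Now, $P_{k+1} = Q_k \circ P_k$ with $Q_k \in \bbR[z]$. Choose a disc $D$ centred at a point $a \in \Omega_1$ on which $h_0$ is injective. Since $h_0$ factors through each $P_k$, these are injective on $D$ as well. We normalise them by real affine maps such that $P_k(a) = 0$ and $\abs{P_k'(a)} = 1$. By Koebe's theorem, they are locally uniformly bounded on $D$.

    On any larger disc $D'$, the function $h_0$ takes each value a bounded number of times, and the same bound applies to all $P_k$. Along a subsequence, the points of $D'$ at which $P_k \in \{0,1\}$ thus accumulate only on a finite set. By Montel's theorem, a further subsequence converges locally uniformly off that set. The limit is finite by the bound on $D$, and the maximum principle extends the convergence to $D'$. After a diagonal argument, we may assume that $P_k \to \Phi$ locally uniformly on $\bbC$. Then, $\abs{\Phi'(a)} = 1$, and $\Phi \in \calM(\Omega)$ is of type (vii).

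    Suppose that a meromorphic function $h$ factors through every $P_k$, as all elements of $\calM(\Omega)$ do. If $\Phi(x) = \Phi(y)$, then Hurwitz's theorem provides $y_k \to y$ with $P_k(y_k) = P_k(x)$. Hence, $h(x) = h(y)$, and $h$ factors through $\Phi$. It remains to see that $\Phi(\bbC) = \bbC$. Otherwise, $\Phi = b + \rme^{h}$ with $h$ entire and non-constant. Writing $\Phi = F_k \circ P_k$ and taking a logarithm of the zero-free entire function $F_k - b$, we see that $h$ factors through every $P_k$, and thus through $\rme^h$. This is impossible, since $h$ takes two values differing by $2\pi\rmi$ by Picard's theorem.
\end{proof}

\section{Further results}

\subsection{Uniqueness for a single arc}

Uniqueness can often be read off from the terms of highest degree.

\begin{proposition}\label{prop:leading}
    Let $\alpha$ be an algebraic arc which does not do phase retrieval, and let $p_d$ be the homogeneous part of highest degree of $p_\alpha$. Then, there exist $m \in \bbN$ and $\xi \in \bbC^\times$ such that
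    \[
        c^m \in \{ \xi, 1/\overline \xi \} \quad \text{for all non-zero roots $c$ of } p_d(1,\cdot).
    \]
    If $p_d(1,0) = 0$, one can take $\abs{\xi} = 1$.
\end{proposition}

\begin{proof}
    We may assume that there is a non-zero root. Each such $c$ is the limit of $w/z$ along a branch of $C$ at infinity. Suppose first that $\calM(\alpha)$ contains a non-constant rational function $h$. By \eqref{eq:reflection}, $h(\infty) \in \hR$. After a real M\"obius transformation, $h(z) = a z^m (1+o(1))$ with $m \geq 1$, and \eqref{eq:reflection} gives $c^m = a/\overline a$. This covers the case $p_d(1,0) = 0$, in which Lemma~\ref{lem:branches} excludes transcendental functions.

    Otherwise, Proposition~\ref{prop:reduction} applies, and $L$ is countable by Lemma~\ref{lem:models}. Thus, $P$ maps infinitely many points of $\alpha$ into $\phi(\ell)$ for one line $\ell = \{ \overline t = \epsilon t + b \}$ of $L$. As $C$ is irreducible, $(z,w) \mapsto (P(z),P^*(w))$ maps $C$ into the algebraic curve $\{ (\phi(t),\phi(\epsilon t + b)) \mid t \in \bbC \}$. Let $az^m$ be the leading term of $P$. Comparing the two coordinates at infinity, we get $c^m \overline a/a = \epsilon^n$ if $\phi(t) = t^n$, and $c^m \overline a/a = \rme^{\pm \rmi b}$ if $\phi = \cos$. In the latter case, either $\ell$ is horizontal and $b \in \rmi\bbR$, or $\ell$ is vertical and $b \in \bbR$. If it is vertical, then the discrete group $W$ contains the translations by $2b$ and $2\pi$. Hence, $b \in \pi\bbQ$, and we replace $m$ by a multiple.
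\end{proof}

\begin{corollary}\label{cor:single}
    Let $d \in \bbN$.
    \begin{enumerate}
        \item If $d \geq 3$, then, for almost every $q \in \bbR[x,y]$ of degree $d$, every arc in the zero set of $q$ does phase retrieval.
        \item An arc of $x^d + y^d = 1$ does phase retrieval if and only if $d \notin \{1,2,4\}$.
    \end{enumerate}
\end{corollary}

\begin{proof}
    Almost every $q$ is irreducible over $\bbC$ and such that $p_d(1,\cdot)$ has $d$ non-zero roots. Among these, the leading forms allowed by Proposition~\ref{prop:leading} lie in countably many analytic families with three real parameters, namely $\xi$ and a real factor. They are a null set in the $(d+1)$-dimensional space of real forms of degree $d$.

    For the irreducible polynomial $x^d + y^d - 1$, the roots are the finite numbers
    \[
        c = \frac{1 - \rmi \rme^{\rmi\theta}}{1 + \rmi \rme^{\rmi\theta}}, \qquad \theta \in \frac{\pi}{d}(2\bbZ+1),
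    \]
    and $\big\lvert \log \abs{c} \big\rvert = \operatorname{artanh} \abs{\sin \theta}$. Proposition~\ref{prop:leading} requires this quantity to be the same for all non-zero roots. If $d \notin \{1,2,4,6\}$, the angles $\pi/d$ and $3\pi/d$ violate this. If $d = 6$, then $\theta = -\pi/2$ gives $c = 0$ while $\theta = \pi/6$ gives $\abs{c} \neq 1$, which violates the last assertion.

    Lines and circles are sent to $\hR$ by M\"obius transformations, which settles $d \leq 2$. Finally, $x^4 + y^4 = (\Re z^2)^2 + \tfrac12 (\Im z^2)^2$. Thus, $P(z) = \rmi z^2$ maps the quartic onto the ellipse $\cos(\bbR + \rmi \operatorname{arsinh} 1)$. The group of this model is crystallographic, so that a function of type (vi) is real on the quartic.
\end{proof}

\subsection{Zero sets of harmonic functions}

Flatto, Newman and Shapiro \cite{fns} studied the curves on which a harmonic function in the plane can vanish. For algebraic curves, we obtain a complete description.

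\begin{corollary}
    A finite union $\Omega$ of algebraic arcs lies in the zero set of a non-zero real harmonic function on $\bbR^2$ if and only if $\Im \cosh \sqrt P = 0$ on $\Omega$ for some non-constant polynomial $P$.
\end{corollary}

\begin{proof}
    The condition is clearly sufficient. Conversely, such a harmonic function is the imaginary part of a non-constant entire $h \in \calM(\Omega)$. Since $\rme^h \in \calM(\Omega)$ is transcendental, Corollary~\ref{cor:finite} applies. A generator of type (v) or (vi) maps onto $\hC$, which would force $h$ to have poles. If $P$, $\rme^P$ or $\rmi \cosh \sqrt P$ is real, then so is $\cosh \sqrt P$, $\cosh \sqrt{P^2}$ or $\cosh \sqrt{4P}$, respectively.
\end{proof}

\subsection{Gabor phase retrieval}

The Bargmann transform $\calB$ maps $L^2(\bbR)$ unitarily onto $\calF^2$ and satisfies
\[
    \abs{\calG f(x,\omega)} = \abs{(\calB f)^*(z)} \, \rme^{-\pi\abs{z}^2/2}, \qquad z = x + \rmi\omega;
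\]
see \cite[Section~3.4]{groechenig}. Therefore, $\Omega$ does Gabor phase retrieval if and only if $\abs{f} = \abs{g}$ on $\Omega$ implies $f \sim g$ for all $f,g \in \calF^2$. We also use that each $F \in \calF^2$ is $O(\rme^{\pi\abs{z}^2/2})$, and that $\calF^2$ is invariant under rotations and under $F \mapsto \rme^{-\pi \overline b z} F(z+b)$ for $b \in \bbC$.

\begin{proof}[Proof of Theorem~\ref{thm:gabor}]
    \emph{Step 1: the general criterion.} If $\Phi = h_1/h_0$ with $h_j \in \calF^2$, then $h_0 \mp \rmi h_1$ are inequivalent and have the same magnitude on $\Omega$. Conversely, let $f,g \in \calF^2$ be such a pair. The function in \eqref{eq:cayley} equals $M \circ \Phi$ with $M$ non-constant. If $M$ is rational, the proof of Lemma~\ref{lem:factorisation} gives \eqref{eq:factorisation} with coprime non-constant polynomials $A$ and $A^*$. Then, $1 + \abs{s} \lesssim \abs{A(s)} + \abs{A^*(s)}$, so that $E, E\Phi \in \calF^2$.

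    If $M$ is not rational, then $S \neq \hC$ and $\Phi$ is entire. By Picard's theorem, $M$ takes some value $b \in \bbC$ at infinitely many points $s_1,s_2,\dots \in S$. All $s_j$-points of $\Phi$ are zeroes of $\rmi(f-g) - b(f+g) \in \calF^2 \setminus \{0\}$. Jensen's formula and Nevanlinna's second main theorem \cite[Chapter~2]{hayman} give
    \[
        (q - 2 - o(1)) \, T(r,\Phi) \leq \sum_{j=1}^q N(r,s_j) \leq c r^2
    \]
    as $r \to \infty$ outside a set of finite measure, with $c$ independent of $q$. As $T$ is increasing, $T(r,\Phi) = o(r^2)$. Since $\log \abs{\Phi(z)} \leq 3 T(2\abs{z},\Phi)$, both $\Phi$ and $1$ lie in $\calF^2$. This proves the first assertion. It also settles types (i) and (ii), because $\calF^2$ contains all polynomials.

    \emph{Step 2: the size of $\Phi$.} For types (iii)--(v), we find entire functions with $\Phi = \Phi_1/\Phi_0$ and $\abs{\Phi_0} + \abs{\Phi_1} \asymp \rme^U$, where $U$ is
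    \[
        \tfrac12 \abs{\Re P}, \qquad \abs{\Re \sqrt P}, \qquad \frac{\pi}{2a} \abs{P}^{2/n},
    \]
    respectively, and $a := \operatorname{area}(\bbC/W^+)$. We take $\Phi_0 = \rme^{-P/2}$ for type (iii) and $\Phi_0 = 1$ for type (iv).

    For types (v) and (vi), we may assume, after a real M\"obius transformation, that $\psi_W$ is finite at $0$ and $\pi$. Let $\Lambda$ be the translation lattice of $W$ and $m$ its index in $W^+$. The torus $\bbC/\Lambda$ has area $ma$, and $\psi_W$ has $m$ poles $b_1,\dots,b_m$ on it. The modified Weierstrass function $\sigma$ is entire with simple zeroes exactly on $\Lambda$, and $\abs{\sigma(t)} \rme^{-\pi\abs{t}^2/(2ma)}$ is $\Lambda$-periodic \cite{lyubarskii}. Put
    \[
        \psi_0(t) := \prod_{j=1}^m \rme^{\pi \overline{b_j} t/(ma)} \sigma(t - b_j), \qquad \psi_1 := \psi_W \psi_0.
    \]
    These entire functions have no common zeroes, and the $\abs{\psi_j(t)} \rme^{-\pi\abs{t}^2/(2a)}$ are $\Lambda$-periodic. If $t \mapsto \epsilon t$ belongs to $W^+$, then $\psi_0(\epsilon t)/\psi_0(t)$ is entire with $\Lambda$-periodic modulus and equals one at the origin. Hence, $\psi_0$ and $\psi_1$ are invariant under this rotation. For type (v), we can thus take $\Phi_j = \psi_j(P^{1/n})$.

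    For type (vi), the functions $\theta_j(t) := \rme^{-\pi t^2/(2a)} \psi_j(t)$ are even, and the $\abs{\theta_j(t)} \rme^{-\pi (\Im t)^2/a}$ are $\Lambda$-periodic. The quotient $\theta_0(t+2\pi)/\theta_0(t)$ has modulus one and equals one at $-\pi$, so that both $\theta_j$ have period $2\pi$. Therefore, the $\theta_j(\arccos P)$ are entire functions of order zero with quotient $\Phi$. This settles type (vi).

    \emph{Step 3: the threshold.} For types (iii)--(v), $\Phi$ is a quotient of functions in $\calF^2$ if and only if there is a non-zero entire function $E$ with
    \begin{equation}\label{eq:weight}
        \int_\bbC \abs{E(z)}^2 \rme^{2U(z) - \pi\abs{z}^2} \dd x \dd y < \infty.
    \end{equation}
    We have $\limsup_{z \to \infty} 2U(z)/(\pi\abs{z}^2) \leq \kappa$, so that $E = 1$ works if $\kappa < 1$. Suppose that $\kappa \geq 1$ and that \eqref{eq:weight} holds. We show that $E = 0$.

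    Consider type (v). If $\kappa > 1$, the weight is bounded below and $E \in L^2(\bbC)$. If $\kappa = 1$, then $\deg P = n$ and $2U(z) = \pi \abs{z-b}^2 + O(1)$, where $b$ is the mean of the roots of $P$. Thus, $E \rme^{-\pi \overline b z} \in L^2(\bbC)$. In both cases $E = 0$, because $L^2(\bbC)$ contains no other entire function.

    Consider types (iii) and (iv). Since $E\Phi_0, E\Phi_1 \in \calF^2$, we have $\log\abs{E} + U \leq \pi\abs{z}^2/2 + O(1)$. If $\kappa = \infty$, the mean of $U$ over $\abs{z} = r$ grows faster than $r^2$. The mean of $\log \abs{E}$ then tends to $-\infty$, and $E = 0$ by Jensen's formula.

    If $1 \leq \kappa < \infty$, then $U = \abs{\Re Q} + O(1)$ for a quadratic polynomial $Q$ whose leading coefficient has modulus $\kappa\pi/2$. Hence, $E \rme^{\pm Q/\kappa} \in \calF^2$. By the invariance properties of $\calF^2$, we may assume that $E \rme^{\pm \pi z^2/2} \in \calF^2$, which gives
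    \[
        \abs{E(x + \rmi y)} \leq c \, \rme^{\pi \min\{x^2,y^2\}}.
    \]
    We conclude as in the proof of Hardy's uncertainty principle. For $\delta > 0$, the function $E(z) \rme^{\rmi \delta z^2}$ has order at most two and is bounded by $c$ on the rays $y = 0$ and $2\delta y = \pi x$ in the first quadrant. They enclose an angle less than $\pi/2$, so that the bound holds between them by the Phragm\'en--Lindel\"of principle. Letting $\delta \to 0$ and treating the other quadrants alike, we see that $E$ is bounded and thus constant. As $\rme^{\pi z^2/2} \notin \calF^2$, we have $E = 0$.
\end{proof}

\begin{example}
    Let $\Omega$ be the boundary of a rectangle or of an equilateral triangle, of area $V$. A meromorphic function is real on $\Omega$ if and only if it is real on the lines through the sides. The reflections in these lines generate a crystallographic group $W$ with $\operatorname{area}(\bbC/W^+) = 2V$. Thus, $\psi_W$ is a generator of type (v) with $\kappa = 1/(2V)$. We conclude that $\Omega$ never does phase retrieval of all entire functions, but that it does Gabor phase retrieval precisely when $V \leq 1/2$.
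\end{example}

\appendix

\section{Germs preserving a meromorphic function}\label{app:germs}

The following is essentially due to Lysenko; see \cite[Theorem~1]{lysenko}. We give a short direct proof.

\begin{proposition}\label{prop:germs}
    Let $F$ be a non-constant meromorphic function, and let $J_F^1 \subseteq J_F$ be the subgroup of germs of multiplier one. If $J_F^1$ is trivial, then $J_F$ is abelian. Otherwise, $J_F^1$ is isomorphic to $\bbZ$ or $\bbZ^2$ and has finite index in $J_F$.
\end{proposition}

\begin{proof}
    In the first case, the multiplier embeds $J_F$ into $\bbC^\times$. In the second case, let $m \geq 1$ be maximal such that $\gamma(u) = u + O(u^{1-m})$ for all $\gamma \in J_F^1$. Then,
    \[
        \gamma(u)^m = u^m + c(\gamma) + O(1/u),
    \]
    where $c : J_F^1 \to \bbC$ is a non-zero homomorphism. After rescaling $u$, we may assume that $c(a) = 1$ for some $a \in J_F^1$.

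    We express $F$ and the germs in the variable $v = u^m$, using the principal root on a half-plane $\Pi = \{ \Re v > R \}$. Then,
    \[
        \gamma(v) = v + c(\gamma) + O(\abs{v}^{-1/m}), \qquad a'(v) = 1 + O(\abs{v}^{-1-1/m}).
    \]
    For large $R$, we have $\Re a(v) \geq \Re v + \tfrac12$ on $\Pi$. Since $\sum_{j \geq 0} (R + j/2)^{-1-1/m} \to 0$ as $R \to \infty$, the chain rule shows that, for large $R$, all iterates satisfy $\abs{(a^{\circ k})' - 1} \leq \tfrac12$ on $\Pi$.

    Choose a disc $D \subset \Pi$, of radius $6\delta$ say, on which $F$ is injective. Then, $F$ is injective on $a^{\circ k}(D)$, which contains a disc $D_k$ of radius $3\delta$, and these discs tend to infinity. If $\abs{c(\gamma)} < \delta$ and $k$ is large, then $\gamma$ maps the concentric disc of radius $\delta$ into $D_k$. From $F \circ \gamma = F$, we conclude that $\gamma$ is the identity. Hence, $c$ is injective with discrete image, and $J_F^1$ is isomorphic to $\bbZ$ or $\bbZ^2$.

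    Finally, if $\beta \in J_F$ has multiplier $\lambda$, then $c(\beta \circ \gamma \circ \beta^{-1}) = \lambda^m c(\gamma)$. Multiplication by $\lambda^m$ thus permutes the finitely many shortest non-zero vectors of $c(J_F^1)$. Only finitely many multipliers occur, which proves that the index is finite.
\end{proof}

\end{document}
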